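\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[BN-bounds for genus 4]{A short proof of the higher rank BN-bounds for curves of genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Newstead bounded the number of sections of a semistable bundle on a non-hyperelliptic curve of genus 4. We deduce all their bounds from one elementary inequality. The proof also shows that their bound for curves with two trigonal bundles holds for curves with only one.
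\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $C$ be a non-hyperelliptic curve of genus $4$. We are concerned with the \emph{Brill-Noether locus} $\widetilde B(n,d,k)$, which is non-empty precisely when some semistable bundle on $C$ of rank $n$ and degree $d$ has $h^0\ge k$. Serre duality reduces the question of non-emptiness to slopes $\mu=\frac dn\le3$.

For $\mu\le2$, the answer was found by Brambila-Paz, Grzegorczyk and Newstead \cite{bgn} and by Mercat \cite{m1,m2}. For larger slopes, only partial answers are available (see the survey \cite{n}). The main theorem of Lange and Newstead \cite[Theorem 4.8]{ln} gives piecewise linear upper bounds for $k$ on the whole range $0\le\mu\le3$; these were recently applied by Vilches \cite{v} to stability conditions on coherent systems. The proof in \cite{ln} rests on \cite{bgn,m1,m2} and on Re's refinement of Clifford's theorem \cite{re}. Its longest part concerns the range $\frac52<\mu<3$. This takes three inductions on the rank, which involve quotients of minimal slope, the lifting of sections in extensions and elementary transformations. The outcome is $k\le\frac d2+\frac n4$ if $C$ has two trigonal bundles, and the weaker bound $k<d-n$ if it has only one.

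The purpose of this note is to give a short proof of the whole theorem, in a stronger form (Theorem \ref{main}). We use none of the results just quoted and no induction, and we treat the two types of curve together. Each bound for positive slope comes from tensoring with the evaluation map of one fixed bundle. The new point is the choice of this bundle for $\frac52<\mu<3$: it is the rank-$2$ bundle $E_L(p)$, where $E_L$ is the dual span of $L=K_C(-p)$. This gives $k\le\frac d2+\frac n4$ for every $C$, and so removes the discrepancy between the two types of curve pointed out in \cite[Remark 5.8]{ln}.

Section \ref{back} fixes notation and lists the standard facts that we need. Section \ref{dual} consists of two lemmas valid on any curve. The theorem is proved in Section \ref{upper}, and Section \ref{map} compares it graphically with that of \cite{ln}.

The method of tensoring with an evaluation map is taken from earlier work. It goes back to Mercat \cite{m1,m2} for $K_C$, and appears in \cite[Lemmas 3.7, 3.8 and 4.2]{ln} for $K_C(-p)$ and for a trigonal bundle; Proposition \ref{low} and Lemma \ref{three} below are versions of those arguments. The evaluation map of a rank-$2$ bundle is used for a different purpose in \cite[Lemma 4.5]{ln5}. Lemma \ref{det} is well known, and the stability of the dual spans of $K_C$ and $K_C(-p)$ is proved in \cite{pr} and \cite[Lemma 3.7]{ln} respectively. Lange and Newstead attribute a variant of the latter lemma, as well as the bound $k\le\frac d2+\frac n4$ for curves with two trigonal bundles, to unpublished work of Mercat.

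\section{Background and standard facts}\label{back}

All curves are smooth, connected and projective over $\mathbb C$. The rank, degree and slope of a vector bundle $E$ on a curve $C$ are denoted by $n_E$, $d_E$ and $\mu(E)$, and we put $\hom(E,F):=\dim\Hom(E,F)$. If $E$ is semistable, then $\gr E$ is the direct sum of its Jordan-H\"older factors, which are stable of slope $\mu(E)$. The points of $\widetilde B(n,d,k)$ are the S-equivalence classes of semistable bundles $E$ with $n_E=n$, $d_E=d$ and $h^0(\gr E)\ge k$.

Besides Riemann-Roch and Serre duality, we use the following basic property of stability. If $E$ and $F$ are stable and $\mu(E)\ge\mu(F)$, then
\begin{equation}\label{schur}
\hom(E,F)=\begin{cases}1&\text{if }E\simeq F,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

A bundle is called \emph{generated} if it is generated by its global sections. We need the \emph{dual span} construction (compare \cite{bu,m1}) for a bundle $G$ which need not be generated. Let $G'\subset G$ be the subsheaf generated by $H^0(G)$. It is locally free, and we define $D(G)$ by the exact sequence
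\begin{equation}\label{ev}
0\ra D(G)^*\ra H^0(G)\otimes\cO_C\ra G'\ra0.
\end{equation}
Thus $D(G)$ is a generated bundle of rank $h^0(G)-n_{G'}$ with determinant $\det G'$. Since the evaluation map is injective on global sections, we have $h^0(D(G)^*)=0$.

Now let $C$ be non-hyperelliptic of genus $4$. For a line bundle $M$ on $C$,
\begin{equation}\label{gon}
h^0(M)\ge2\ \Rightarrow\ d_M\ge3,\qquad\quad h^0(M)\ge3\ \Rightarrow\ d_M\ge5.
\end{equation}
The first implication says that $C$ is non-hyperelliptic. If the second failed, we could assume $d_M=4$ after adding points, and then $K_C\otimes M^*$ would have degree $2$ and $h^0\ge2$. Since $K_C$ is very ample, both $K_C$ and $K_C(-p)$, for any $p\in C$, are generated; they have $h^0=4$ and $h^0=3$ respectively. Lastly, $C$ carries a \emph{trigonal bundle}, that is, a line bundle $T$ with $d_T=3$ and $h^0(T)=2$ \cite[Example IV.5.5.2]{h}. It is generated, by \eqref{gon}. We write $T':=K_C\otimes T^*$, and allow $T\simeq T'$ throughout.

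\section{Dual spans on arbitrary curves}\label{dual}

The following inequality is the source of all the bounds.

\begin{lem}\label{ineq}
For any vector bundles $E$ and $G$ on a curve $C$,
$$
h^0(G)\,h^0(E)\le\chi(G\otimes E)+\hom(D(G),E)+\hom(E,K_C\otimes G^*).
$$
\end{lem}

\begin{proof}
By \eqref{ev}, the sequence
$$
0\ra D(G)^*\otimes E\ra H^0(G)\otimes E\ra G\otimes E
$$
is exact. Taking sections gives
$$
h^0(G)\,h^0(E)\le\hom(D(G),E)+h^0(G\otimes E).
$$
By Serre duality, the last term equals $\chi(G\otimes E)+\hom(E,K_C\otimes G^*)$.
\end{proof}

\begin{lem}\label{det}
If $Q$ is a quotient bundle of $D(G)$ of rank $r\ge1$, then $h^0(\det Q)\ge r+1$.
\end{lem}

\begin{proof}
Like $D(G)$, the bundle $Q$ is generated and satisfies $h^0(Q^*)=0$. The elements of $H^0(Q)^{\oplus r+1}$ which fail to span the fibre of $Q$ at a given point form a subset of codimension $2$. As $C$ is a curve, a general element therefore defines a surjection $\cO_C^{\oplus r+1}\ra Q$. Dualizing, we get
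$$
0\ra Q^*\ra\cO_C^{\oplus r+1}\ra\det Q\ra0,
$$
and the assertion follows on taking sections.
\end{proof}

\section{Upper bounds for genus 4}\label{upper}

From now on, $C$ is non-hyperelliptic of genus $4$. Fix a point $p\in C$ and put
$$
L:=K_C(-p),\qquad E_L:=D(L).
$$
If $E$ has rank $n$ and degree $d$, Riemann-Roch reads
$$
\chi(G\otimes E)=n_Gd+(d_G-3n_G)n.
$$
We shall apply Lemma \ref{ineq} with $G=K_C$, $L$, $K_C\otimes E_L^*$ and $T$ in turn.

\begin{lem}\label{stable}
For any $G$, the quotient bundles of $D(G)$ of rank $1$ have degree $\ge3$ and those of rank $2$ have degree $\ge5$. In particular, $D(K_C)$ is stable of slope $2$ and $E_L$ is stable of slope $\frac52$.
\end{lem}

\begin{proof}
The first statement is Lemma \ref{det} combined with \eqref{gon}. The second follows, because $D(K_C)$ has rank $3$ and degree $6$, while $E_L$ has rank $2$ and degree $5$.
\end{proof}

\begin{prop}\label{low}
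Let $E$ be a stable bundle of rank $n$ and degree $d$.
\begin{enumerate}
\item[(i)] If $0<\mu(E)<2$, then $4h^0(E)\le d+3n$.
\item[(ii)] If $2\le\mu(E)\le\frac52$, then $3h^0(E)\le d+2n$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): For $G=K_C$, Lemma \ref{ineq} becomes
$$
4h^0(E)\le d+3n+\hom(D(K_C),E)+\hom(E,\cO_C).
$$
The last two terms vanish by Lemma \ref{stable} and \eqref{schur}.

(ii): For $G=L$, it becomes
$$
3h^0(E)\le d+2n+\hom(E_L,E)+\hom(E,\cO_C(p)).
$$
Again the last two terms vanish, unless $E\simeq E_L$. In that case the inequality reads $3h^0(E)\le10$, so $3h^0(E)\le9=d+2n$.
\end{proof}

\begin{lem}\label{key}
Let $G:=K_C\otimes E_L^*$. Then $h^0(G)=4$, and every non-zero quotient bundle of $D(G)$ has slope $\ge3$.
\end{lem}

\begin{proof}
The rank-$2$ bundle $E_L$ is generated and non-trivial, so $h^0(E_L)\ge3$. Equality holds by Proposition \ref{low}(ii). Since $\chi(E_L)=-1$, we get $h^0(G)=h^1(E_L)=4$.

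As $E_L$ has rank $2$ and determinant $L$, we have $E_L^*\simeq E_L\otimes L^*$ and hence
$$
G\simeq E_L(p)\supset E_L.
$$
The subsheaf $G'$ generated by $H^0(G)$ contains $E_L$, because $E_L$ is generated. The inclusion is strict, because $h^0(G')=4>h^0(E_L)$. So $G'$ has rank $2$ and degree $\ge6$, and by \eqref{ev} the same is true of $D(G)$. Thus $D(G)$ itself has slope $\ge3$, and so do its quotient line bundles by Lemma \ref{stable}.
\end{proof}

\begin{prop}\label{high}
If $E$ is a stable bundle of rank $n$ and degree $d$ with $\frac52<\mu(E)<3$, then $4h^0(E)\le2d+n$.
\end{prop}

\begin{proof}
The bundle $G$ of Lemma \ref{key} has rank $2$ and degree $7$, and $K_C\otimes G^*\simeq E_L$. So Lemma \ref{ineq} becomes
$$
4h^0(E)\le2d+n+\hom(D(G),E)+\hom(E,E_L).
$$
By Lemma \ref{key}, the image of a non-zero map $D(G)\ra E$ would be a subsheaf of $E$ of slope $\ge3>\mu(E)$. Hence $\hom(D(G),E)=0$. Moreover $\hom(E,E_L)=0$ by \eqref{schur}.
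\end{proof}

\begin{lem}\label{three}
If $E$ is a stable bundle of rank $n$ and slope $3$, then $h^0(E)\le2n$.
\end{lem}

\begin{proof}
For $n=1$, this is contained in \eqref{gon}. For $n\ge2$, take $G=T$ in Lemma \ref{ineq}. Since $D(T)\simeq T$, we obtain, using \eqref{schur},
\[
2h^0(E)\le3n+\hom(T,E)+\hom(E,T')=3n.\qedhere
\]
\end{proof}

We can now prove the theorem.

\begin{theorem}\label{main}
Let $n,k\ge1$ and $0\le d\le3n$. If $\widetilde B(n,d,k)$ is non-empty on a non-hyperelliptic curve of genus $4$, then
$$
k\le\begin{cases}
n&\text{if }d=0,\\[2pt]
n+\frac14(d-n)&\text{if }0<d<2n,\\[2pt]
n+\frac13(d-n)&\text{if }2n\le d\le\frac52n,\\[2pt]
\frac d2+\frac n4&\text{if }\frac52n<d<3n,\\[2pt]
2n&\text{if }d=3n.
\end{cases}
$$
In particular, $k\le\frac{4n}3$ if $d=2n$, and $k<d-n$ if $\frac52n<d<3n$.
\end{theorem}

\begin{proof}
We have to bound $h^0(\gr E)$ for $E$ semistable of rank $n$ and degree $d$. The stable summands of $\gr E$ all have slope $\frac dn$, and each bound is a linear form in rank and degree. So we may assume that $E$ is stable. If $d=0$, then $h^0(E)=\hom(\cO_C,E)\le1$ by \eqref{schur}. The other four cases are, in order, Proposition \ref{low}(i), Proposition \ref{low}(ii), Proposition \ref{high} and Lemma \ref{three}. For the last assertion, observe that $\frac d2+\frac n4<d-n$ is equivalent to $d>\frac52n$.
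\end{proof}

\begin{rem}
Theorem \ref{main} contains all six parts of \cite[Theorem 4.8]{ln}. It is stronger when $T\simeq T'$ and $\frac52n<d<3n$, where \cite{ln} gives $k<d-n$. The difference first shows in rank $7$: the locus $\widetilde B(7,20,12)$ is empty by Theorem \ref{main}, although $12<20-7$.
\end{rem}

\section{BN-map for genus 4}\label{map}

The figure shows the bounds for $\frac32\le\mu\le3$ in the coordinates $\mu=\frac dn$ and $\lambda=\frac kn$.

\begin{center}
\begin{tikzpicture}[x=6cm,y=4.5cm]
\draw[->] (1.5,1) -- (3.15,1) node[right] {$\mu$};
\draw[->] (1.5,1) -- (1.5,2.12) node[above] {$\lambda$};
\foreach \x/\t in {2/2,2.5/{\frac52},3/3}
  {\draw[dotted] (\x,2) -- (\x,1) node[below] {$\t$};}
\foreach \y/\t in {1/1,1.25/{\frac54},1.5/{\frac32},1.75/{\frac74},2/2}
  {\draw (1.51,\y) -- (1.49,\y) node[left] {$\t$};}
\draw[thick] (1.5,1.125) -- (2,1.25);
\draw[thick] (2,1.3333) -- (2.5,1.5) -- (3,1.75);
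\draw[dashed] (2.5,1.5) -- (3,2);
\fill (2,1.3333) circle (2pt) node[above left] {$D(K_C)$};
\fill (2.5,1.5) circle (2pt) node[above left] {$E_L$};
\fill (3,2) circle (2pt) node[right] {$T,T'$};
\end{tikzpicture}
\end{center}

Theorem \ref{main} is represented by the solid segments together with the point $(3,2)$, and the marked bundles attain it. The dashed segment is the bound of \cite{ln} for $T\simeq T'$. For $\frac52<\mu<3$, the region between this segment and the solid one contains no point coming from a semistable bundle, whatever the number of trigonal bundles on $C$.

\end{document}
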